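\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sgs}{\sigma_{\mathtt s}}
\newcommand{\sgf}{\sigma_{\mathtt f}}
\newcommand{\pis}{\pi_{\mathtt s}}
\newcommand{\pif}{\pi_{\mathtt f}}
\newcommand{\vmin}{v_{\mathtt{min}}}
\newcommand{\vmax}{v_{\mathtt{max}}}
\newcommand{\keff}{k_{\mathtt{eff}}}

\title{Fission generations in neutron transport:\\ exact conditions for convergence\\ and a sharp spectral gap for $\keff$}
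\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fissile medium, the mean population of the $n$-th fission generation is expected to grow like $\keff^n$, with a profile that forgets the initial neutron. Cox, Horton, Kyprianou and Villemonais proved this, with a uniform and exponentially small relative error, for convex domains in which the fission cross section is everywhere bounded from below.

In this article we determine when such a statement holds, in a setting that allows arbitrary bounded domains, voids and singular scattering laws. A qualitative primitivity condition gives exponential convergence in the supremum norm. Given primitivity, the uniform relative error decays exponentially if the mean size of some generation is at least a fixed fraction of that of the previous one. Otherwise it is infinite in every generation. Both cases occur for continuous, strictly positive cross sections in a ball.

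For convex domains with isotropic fission and bounded anisotropy of collisions, we also prove that every other eigenvalue $z$ satisfies $\keff-|z|\ge C|z|^3$, however the fuel is arranged, and we find the best possible constant $C$.
\end{abstract}

\section{Introduction}\label{intro}

The average behaviour of neutrons travelling through a medium $D\subset\mathbb R^3$, with velocities in a set $V$, is governed by the Neutron Transport Equation (NTE). In the backward form used in \cite{HKV,CHKV,HK} it reads $\partial_t\psi_t=(\mathcal T+\cS+\cF)\psi_t$, where $\psi_t$ vanishes on outgoing boundary configurations and
\begin{align*}
\mathcal Tf(r,v)&=v\cdot\nabla f(r,v)-\sigma(r,v)f(r,v),\\
\cS f(r,v)&=\sgs(r,v)\int_Vf(r,v')\,\pis(r,v,\dd v'),\\
\cF f(r,v)&=\sgf(r,v)\int_Vf(r,v')\,\pif(r,v,\dd v').
\end{align*}
The cross sections have the following meaning:
\begin{align*}
\sgs,\ \sgf&:\text{ the rates of scattering and of fission, with sum }\sigma,\\
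\pis(r,v,\cdot)&:\text{ the law of the velocity after a scattering,}\\
\pif(r,v,\cdot)&:\text{ the mean measure of the velocities released by a fission.}
\end{align*}
Capture is counted as a fission without offspring. By the \emph{classical setting} we mean that $V=\{v\ne0:\vmin\le|v|\le\vmax\}$ with $0\le\vmin<\vmax<\infty$, and that $\pis,\pif$ have Lebesgue densities, denoted by the same symbols. The usual assumptions in that setting are as follows.
\begin{itemize}
\item[\bf(H1):] The functions $\sgs,\sgf,\pis,\pif$ are bounded.
\item[\bf(H2):] The sum $\sgs\pis+\sgf\pif$ is positive throughout $D\times V\times V$.
\item[\bf(H3):] For some open ball $B$ with closure in $D$, $\sgf\pif$ is positive on $B\times V\times V$.
\item[\bf(H4):] The number of neutrons released by a fission is bounded.
\end{itemize}

The criticality of a reactor is measured by $\keff$, the leading value of $k$ for which
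\begin{equation}\label{keval}
(\mathcal T+\cS)\varphi+\frac1k\cF\varphi=0
\end{equation}
has a non-trivial solution. Existence in $L_p$ spaces is obtained from compactness and irreducibility; see \cite{Mika,MK,Lods}. A probabilistic solution was given by Cox, Horton, Kyprianou and Villemonais \cite{CHKV} in terms of the mean semigroup $(\Psi_n,n\ge0)$ of the fission generations. They work in the classical setting, with $\vmin>0$ and $D$ smooth and convex, and assume (H1), (H4) and
\begin{itemize}
\item[\bf(H3)$^*$:] $\inf_{D\times V\times V}\sgf\pif>0$.
\end{itemize}
Their main theorem \cite[Theorem 3.1]{CHKV} provides an eigenvalue $k_*=\keff$, an eigenfunction $\varphi$, an eigenmeasure $\eta$ and an unspecified $\gamma>1$ such that
\begin{equation}\label{old}
\Delta_n:=\sup_{0\le g\le1}\ \sup_{x:\,\varphi(x)>0}\left|\frac{\Psi_n[g](x)}{k_*^n\varphi(x)}-\eta[g]\right|=O(\gamma^{-n}).
\end{equation}

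Assumption (H3)$^*$ requires the whole reactor to be made of fuel. Recently Cox, Davis, Hofstadler and Kyprianou \cite{CDHK} outlined how the proof can be adapted to fuel lying at a positive distance from the boundary of a convex domain, provided that $\sgs\pis$ is bounded below everywhere and $\sgf\pif$ is bounded below on a ball. Both papers verify the two conditions of Champagnat and Villemonais \cite{CV}: a conditional Doeblin bound, and a comparison of survival probabilities over all times. Neither quantifies the rate.

\bigskip

Our first objective is to find out when \eqref{old} is true. We assume only upper bounds on the cross sections, and these are weaker than (H1). Theorem \ref{main} shows that the eigentriple exists, with exponential convergence in the supremum norm, under a primitivity condition that depends only on which transitions are possible. Given primitivity, \eqref{old} holds \emph{if and only if}
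\[
\Psi_{\ell+1}[\one]\ge c\,\Psi_\ell[\one]\qquad\text{for some }\ell\ge0,\ c>0.
\]
It follows that in a convex domain (H3)$^*$ is needed only on the fuel, which may be any set of positive volume, with no lower bound on scattering. The media of \cite{CDHK} are covered too, in any bounded connected domain, and (H4) is never needed. One might hope that (H1)--(H4) alone imply \eqref{old}. We show that they imply convergence in the supremum norm, but not \eqref{old}.

\bigskip

Our second objective is the rate. Suppose that $D$ is convex with diameter $L$, and that fission neutrons have a fixed isotropic spectrum. Let $\bar m$ be the largest mean fission yield. At the speeds of that spectrum, let $\Sigma$ bound the collision rate per unit length, and let $a\ge1$ bound the dependence of a collision on the incoming direction. Theorem \ref{gap} states that every eigenvalue $z\ne\keff$ satisfies
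\[
\keff-|z|\ \ge\ \frac{2\,\e^{-\Sigma L}}{3a(\bar m\Sigma L)^2}\,|z|^3,
\]
and that the constant is best possible for every value of $(a,\bar m,\Sigma,L)$. No lower bound on any cross section is involved. We do not know of an earlier estimate of this kind.

\bigskip

Several of our tools are classical. That uniformly integrable kernels have compactness properties is well known in transport theory \cite{MK} and for Markov chains \cite{Hennion,Vill}. Singular elastic kernels were studied for the time-dependent problem in \cite{Sbihi}. The role of the bound $\Psi_\ell[\one]\le C\varphi$, often called ground state domination, in uniform convergence is also known; see for example \cite{KS}. Our contributions are the smoothing estimate for singular scattering, the reduction of ground state domination to a comparison of two consecutive generations, the counterexamples, and the sharp gap.

\bigskip

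The remaining sections are arranged in the following way. Section \ref{model} sets up the generational process. Section \ref{prob} states the main theorem, applies it, and gives the counterexamples. Section \ref{secgap} treats the spectral gap. The main theorem is proved in Section \ref{longproof}, and Section \ref{remarks} collects some closing comments.

\section{Formulation of the generational problem}\label{model}

\subsection{The medium}
Throughout, $D$ is a non-empty bounded open subset of $\mathbb R^3$ with diameter $L$, the set $V\subset\mathbb R^3\setminus\{0\}$ is Borel and rotation invariant, and $E=D\times V$. All functions and kernels are Borel. We write $\|\cdot\|$ for the supremum norm, and we do not identify functions that agree almost everywhere. Spectral notions refer to the space of bounded complex Borel functions. A function on $D$ is also regarded as a function on $E$. Our standing assumption is the following.

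\begin{itemize}
\item[\bf(H1)$^\circ$:] The rates $\sgs,\sgf$ are bounded. There are constants $C_{\mathtt f},b<\infty$, a rotation invariant probability $\chi$ on $V$, and a finite kernel $\Pi$ on $V$ with $\Pi(Ov,OA)=\Pi(v,A)$ for all rotations $O$, such that for all $(r,v)\in E$,
\[
\pif(r,v,\cdot)\le C_{\mathtt f}\chi,\qquad \pis(r,v,\cdot)\le\Pi(v,\cdot),\qquad
\int\frac{\chi(\dd v')}{|v'|}\le b,\qquad\int\frac{\Pi(v,\dd v')}{|v'|}\le b .
\]
\end{itemize}

In the classical setting (H1) implies (H1)$^\circ$, even when $\vmin=0$: take $\chi$ uniform and $\Pi(v,\cdot)$ a multiple of $\chi$. If speeds are bounded away from zero, the condition on $\pis$ holds whenever scattering is a mixture of finitely many laws that commute with rotations. These may be singular, as in elastic scattering. One-speed and multigroup models are also included.

We put $m(r,v)=\pif(r,v,V)$ and $\bar m=\sup m$. For a function $f$ on $E$, we write $\overline f(r)=\int f(r,v)\chi(\dd v)$. Finally, $\lambda(\dd r,\dd v)=\dd r\,\chi(\dd v)$.

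\subsection{Neutron generational process (NGP)}
A neutron started at $(r,v)$ moves along $r+vt$ and is lost at time $\kappa_{r,v}=\inf\{t>0:r+vt\notin D\}$, unless it collides first. At rate $\sgs$ it takes a new velocity with law $\pis$. At rate $\sgf$ it is replaced by a random family of neutrons whose velocities have mean measure $\pif$, and these then evolve independently. Following \cite{CHKV}, let $\mathcal X_n$ be the point measure of the birth configurations of the neutrons created by the $n$-th fission in their line of descent, and set
\[
\Psi_n[g](x)=\mathbb E_{\delta_x}\big[\langle g,\mathcal X_n\rangle\big],\qquad x\in E,
\]
with $\Psi_0[g]=g$. By the branching property, $\Psi_n$ is the $n$-th power of the kernel $\Psi=\Psi_1$. Define the free flight operator
\[
\cU f(r,v)=\int_0^{\kappa_{r,v}}\e^{-\int_0^s\sigma(r+vt,v)\dd t}f(r+vs,v)\,\dd s .
\]
Splitting according to the number of scatterings before the first fission gives
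\begin{equation}\label{series}
\Psi=\cG\cF,\quad\text{where }\ \cG=\sum_{j\ge0}(\cU\cS)^j\cU,\qquad\text{and hence}\qquad\Psi=\cU(\cF+\cS\Psi).
\end{equation}
Here $\cG\sgf$ is the probability that the initial neutron undergoes fission, and $\cU\sigma$ is the probability that it collides at all. Thus
\begin{equation}\label{mass}
\cG\sgf\le\cU\sigma\le1,\qquad\Psi[\one]\le\bar m\,\cU\sigma\le\bar m .
\end{equation}
If $\Psi[\varphi]=k\varphi$ with $k>0$, then \eqref{series} yields
\begin{equation}\label{mild}
\varphi=\cU(\cS+k^{-1}\cF)\varphi,
\end{equation}
which is \eqref{keval} integrated along rays.

\subsection{The first flight of a fission neutron}
Let $D_r=\{y:[r,y]\subset D\}$ be the set of points visible from $r$, let $\omega_{r,y}=(y-r)/|y-r|$, and let $\chi_0$ be the law of $|v|$ under $\chi$. For $f\ge0$, polar coordinates give
\begin{equation}\label{polar}
\overline{\cU f}(r)=\int_{D_r}\frac{\dd y}{4\pi|y-r|^2}\int\frac{\chi_0(\dd u)}{u}\,\e^{-\tau(r,y,u)}f(y,u\omega_{r,y}),
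\end{equation}
where $\tau(r,y,u)$ is the time integral of $\sigma$ along the flight from $r$ to $y$ at speed $u$. Since $\tau\le L\|\sigma\|/u$, there is $c_1>0$ such that
\begin{equation}\label{lower}
\overline{\cU f}(r)\ge c_1\int_{D_r}f(y)\,\dd y\qquad\text{for all }r\in D\text{ and }f:D\to[0,\infty).
\end{equation}

\section{Probabilistic solution to \eqref{keval}}\label{prob}

We begin with a smoothing estimate. The scattering law need not have a density, because the isotropic bound on the fission spectrum already spreads out the next fission site.

\begin{lemma}\label{smooth}
Suppose (H1)$^\circ$ holds. For every $\varepsilon>0$ there is $\delta>0$ such that $\lambda(A)\le\delta$ implies $\|\Psi_2[\one_A]\|\le\varepsilon$. In particular, $\Psi_2(x,\cdot)\ll\lambda$ for every $x\in E$.
\end{lemma}

\begin{proof}
For $g\ge0$ we have $\cF g\le C_{\mathtt f}\sgf\overline g$, so $\|\Psi[g]\|\le C_{\mathtt f}\|\overline g\|$ by \eqref{mass}. It is therefore enough to make $\overline{\Psi[\one_A]}$ uniformly small. Write
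\[
\Psi=\sum_{j<J}(\cU\cS)^j\cU\cF+(\cU\cS)^J\Psi .
\]
By Markov's inequality, a scattered neutron has speed at least $1/(2b)$ with probability at least $1/2$. It then leaves $D$ without another collision with probability at least $\e^{-2bL\|\sigma\|}$. Hence $(\cU\cS)^2\one\le1-\frac12\e^{-2bL\|\sigma\|}$, and the last term tends to zero in norm as $J\to\infty$.

Now fix $j$. Put $h=\overline{\one_A}$ on $D$ and $h=0$ elsewhere, so that $0\le h\le1$ and $\int h=\lambda(A)$. Let $\mu_j$ be the image of the measure
\[
\chi(\dd v_0)\,\Pi(v_0,\dd v_1)\cdots\Pi(v_{j-1},\dd v_j)\prod_{i=0}^j\one_{\{0<s_i<L/|v_i|\}}\dd s_i
\]
under $y=s_0v_0+\dots+s_jv_j$. Dropping the exponential factors in $\cU$ gives
\[
\overline{(\cU\cS)^j\cU\cF\one_A}(r)\le C_{\mathtt f}\|\sigma\|^{j+1}\int h(r+y)\,\mu_j(\dd y).
\]
The measure $\mu_j$ has mass at most $(bL)^{j+1}$. It is rotation invariant, so it is a mixture of uniform laws on spheres. When the other variables are fixed, $|y|^2$ is a non-constant polynomial in $s_0$, so the distribution of the radius is absolutely continuous. Thus $\mu_j$ has a density $p_j\in L_1(\mathbb R^3)$, and for all $r$ and $N$,
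\[
\int h(r+y)\,\mu_j(\dd y)\le N\lambda(A)+\int_{\{p_j>N\}}p_j(y)\,\dd y .
\]
To finish, choose $J$, then $N$, then $\delta$.
\end{proof}

We now introduce the two conditions in the main theorem.

\begin{itemize}
\item[\bf(P):] There is $n_0\ge1$ with $\Psi_{n_0}\ne0$ such that, whenever $\Psi_{n_0}[\one](x)>0$ and $\Psi_{n_0}[\one_A]\not\equiv0$, we have $\Psi_n[\one_A](x)>0$ for all sufficiently large $n$ (depending on $x$ and $A$).
\item[\bf(G):] There are $\ell\ge0$ and $c>0$ such that $\Psi_{\ell+1}[\one]\ge c\,\Psi_\ell[\one]$ on $E$.
\end{itemize}

Condition (P) is the analogue of primitivity for a matrix. It disregards configurations that cannot start a long chain reaction, such as a neutron heading out through a void, and sets in which no neutron is born. It is unchanged if $\cS$ and $\cF$ are replaced by kernels with the same null sets. Condition (G) compares the mean sizes of two generations.

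\begin{theorem}\label{main}
Suppose (H1)$^\circ$ holds.
\begin{enumerate}
\item[(i)] Under (P), there exist $k_*>0$, a bounded function $\varphi\ge0$ and a probability $\eta$ on $E$, with $\eta[\varphi]=1$, $\Psi_n[\varphi]=k_*^n\varphi$ and $\eta\Psi_n=k_*^n\eta$, such that
\begin{equation}\label{supp}
\varphi(x)>0\iff\Psi_{n_0}[\one](x)>0,\qquad\eta(A)>0\iff\Psi_{n_0}[\one_A]\not\equiv0,
\end{equation}
and
\begin{equation}\label{supnorm}
\lim_{n\to\infty}\ \sup_{0\le g\le1}\big\|k_*^{-n}\Psi_n[g]-\eta[g]\varphi\big\|^{1/n}=\varrho<1 .
\end{equation}
The eigenvalue $k_*$ is simple, and $\varrho k_*$ is the largest modulus of the other eigenvalues of $\Psi$. Conversely, the existence of such a triple, for some $n_0$, implies (P).
\item[(ii)] Suppose (P) holds and define $\Delta_n$ as in \eqref{old}. If (G) holds, then $\Delta_n^{1/n}\to\varrho$. If (G) fails, then $\Delta_n=\infty$ for every $n$.
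\end{enumerate}
\end{theorem}

The proof is postponed to Section \ref{longproof}. The number $\varrho$ is known to engineers as the dominance ratio. Since $\varphi\le\|\varphi\|k_*^{-\ell-1}\Psi_{\ell+1}[\one]$, we note for later use that
\begin{equation}\label{gsd}
\Psi_\ell[\one]\le C\varphi\ \text{ for some }\ell\text{ and }C\quad\Longrightarrow\quad\text{(G)}.
\end{equation}
We next give conditions on the cross sections under which the theorem applies.

\begin{cor}\label{cases}\
\begin{enumerate}
\item[(a)] Let $D$ be convex and suppose (H1)$^\circ$ holds. Suppose there are $c>0$ and $w:D\to[0,\infty)$, not almost everywhere zero, such that
\[
c\,w(r)\chi\le\sgf(r,v)\pif(r,v,\cdot)\le w(r)\chi,\qquad(r,v)\in E .
\]
Then (P) and (G) hold.
\item[(b)] In the classical setting, let $D$ be connected and suppose (H1)--(H3) hold. Then (P) holds and $\varphi>0$ on $E$. Moreover, (G) holds in each of the following cases:
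\begin{enumerate}
\item[(b1)] $\sgf\pif$ vanishes for $r$ outside a compact set $K\subset D$, and $\sgs\pis+\sgf\pif$ is bounded away from zero for $r$ in a neighbourhood of $K$;
\item[(b2)] $\sgs\pis+\sgf\pif$ is bounded away from zero, and so is the volume of $D_r$, $r\in D$.
\end{enumerate}
\end{enumerate}
\end{cor}

Part (a) with $w$ constant contains \cite[Theorem 3.1]{CHKV}, and the media of \cite{CDHK} fall under (b1). The lower bound in (b2) is the one used for the time-dependent problem in \cite{HKV}. The volume condition holds for convex domains and for Lipschitz domains.

\begin{proof}
(a) For bounded $g\ge0$, \eqref{series} and \eqref{lower} give
\[
\overline{\Psi[g]}\ge\overline{\cU\cF g}\ge\alpha(g):=cc_1\int_Dw(y)\overline g(y)\,\dd y .
\]
Therefore $\cF\Psi[g]\ge c\,w\,\alpha(g)\ge c\,\alpha(g)\cF\one$, and applying $\cG$ yields
\begin{equation}\label{two}
\Psi_2[g]\ge c\,\alpha(g)\Psi[\one].
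\end{equation}
As $\alpha(\one)>0$, this proves (G) and $\Psi_2\neq0$. It also shows that $\Psi_n[\one]>0$ wherever $\Psi[\one]>0$. If $\alpha(\one_A)=0$, then $A\cap\{w>0\}$ is $\lambda$-null, so $\Psi_2[\one_A]\equiv0$ by Lemma \ref{smooth}. Otherwise \eqref{two} gives $\Psi_{n+2}[\one_A]\ge c\,\alpha(\one_A)\Psi_{n+1}[\one]>0$ on $\{\Psi[\one]>0\}$. Thus (P) holds with $n_0=2$.

\medskip

(b) Take $\chi$ uniform and put $\cN=\cS+\cF$. Let $B'\subset D$ be an open ball, and let $f\ge0$ be not almost everywhere zero on $B'\times V$. By (H2), $\cN f(y,\cdot)$ is positive on $V$ whenever $\overline f(y)>0$. Hence $\overline{\cU\cN f}>0$ on $B'$ by \eqref{polar}, and it follows that
\begin{equation}\label{spread}
(\cU\cN)^jf>0\quad\text{at every point of }B'\times V,\qquad j\ge2 .
\end{equation}
By (H3), the same holds for $\cU\cF$ when $B'=B$. Since $D$ is connected, we may apply \eqref{spread} along a chain of overlapping balls. Thus, for any $f\ge0$ that is not almost everywhere zero and any ball $B'\subset D$, some $(\cU\cN)^jf$ is positive on $B'\times V$.

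Call a product of factors $\cU\cS$ and $\cU\cF$ a word. We have $\cU\cS\Psi\le\Psi$ and $\cU\cF\le\Psi$. Consequently a word $W$ with exactly $n$ factors $\cU\cF$ satisfies $W\Psi\le\Psi_{n+1}$.

Fix $x\in E$ and $A$ with $\Psi_3[\one_A]\not\equiv0$. By Lemma \ref{smooth}, $f=\Psi[\one_A]$ is not almost everywhere zero. Expanding powers of $\cU\cN$, we find a word $W_1$ with $W_1\one_{B\times V}(x)>0$, and a word $W_2$ such that $W_2f$ is not almost everywhere zero on $B\times V$. Then $W_1(\cU\cF)^jW_2f(x)>0$ for all $j\ge2$, so $\Psi_n[\one_A](x)>0$ for all large $n$. The choice $A=E$ is allowed, because $(\cU\cF)^3\one>0$ on $B\times V$. Hence (P) holds with $n_0=3$, and $\varphi>0$ on $E$ by \eqref{supp}.

\medskip

In the rest of the proof, $c>0$ may change from line to line. By \eqref{mild}, $\varphi\ge c\,\cU\cN\varphi$. Also, since $\overline\varphi>0$ and $D$ has finite volume, the integral of $\overline\varphi$ is bounded away from zero over all sets whose volume exceeds a given positive number.

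In case (b2), $\varphi\ge c\,\cU\overline\varphi$. Then \eqref{lower} gives $\inf\overline\varphi>0$, and so $\varphi\ge c\,\cU\one\ge c\,\Psi[\one]$ by \eqref{mass}.

In case (b1), let $K^\varepsilon$ be the $\varepsilon$-neighbourhood of $K$, and choose $\varepsilon$ so that $K^{2\varepsilon}\subset D$ and the lower bound holds there. Then $\varphi\ge c\,\cU[\one_{K^{2\varepsilon}}\overline\varphi]$, and \eqref{lower} shows that $\overline\varphi\ge c$ on $K^\varepsilon$. A flight from $K$ stays in $K^\varepsilon$ for time at least $\varepsilon/\vmax$, so $\varphi\ge c$ on $K\times V$. Hence $\cF\varphi\ge c\,\cF\one$, and again $\varphi\ge c\,\Psi[\one]$.

In both cases (G) follows from \eqref{gsd}.
\end{proof}

Condition (G) is not automatic, and neither hypothesis in (b2) can be dropped.

\begin{prop}\label{counter}
In the classical setting with $\vmin>0$, there are media of each of the following kinds which satisfy (H1)--(H4) and have $\Delta_n=\infty$ for every $n$:
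\begin{enumerate}
\item[(i)] $D$ is a ball, the rates are constant, and $\pis,\pif$ are continuous and strictly positive;
\item[(ii)] $D$ is connected, and $\sgs,\sgf,\pis,\pif$ are all positive constants.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\sgs=\sgf=1$ and $\pis(r,v,v')=p(r,v')$, and let each fission release two neutrons with velocity density $p(r,\cdot)$. Consider the walk which collides at rate $2$, draws a new velocity from $p$ at each collision, and marks each collision independently with probability $1/2$. By \eqref{series}, $2^{-n}\Psi_n[\one]$ is the probability of at least $n$ marks before the walk leaves $D$.

A walk started at distance at least $\delta\le1$ from $\partial D$ stays in $D$ for time $\delta/\vmax$, so $\Psi_n[\one]\ge c_n\delta^n$ at such a starting point. For arbitrarily small $\delta$, we shall find such a point at which also $\Psi_n[\one]\le C_n\delta^n$ for all $n$. Here $c_n,C_n>0$ do not depend on $\delta$. Then (G) fails, while (P) holds by Corollary \ref{cases}(b), and Theorem \ref{main}(ii) applies.

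\medskip

(i) Let $D$ be the unit ball. Call $v$ outward at $r\neq0$ if the angle $\angle(r,v)$ is at most $\pi/3$. Let $p(r,\cdot)$ be the mixture of the uniform density, with weight $\epsilon(r)$, and the density proportional to $(\cos\angle(r,v')-\frac12)^+$. We take $\epsilon:D\to(0,1]$ continuous, equal to $1$ near the origin, and equal to $\e^{-1/(1-|r|)}$ for $|r|\ge1/2$.

Start at $|r|=1-\delta>1/2$ with an outward velocity. An outward velocity remains outward during its flight, and $|r|$ then increases at rate at least $\vmin/2$. The first collision with an outcome that is not outward therefore occurs at rate at most $2\e^{-1/\delta}$. If there is none, the walk leaves $D$ by time $T=2\delta/\vmin$. Hence $2^{-n}\Psi_n[\one]\le T^n+2T\e^{-1/\delta}$, as required.

\medskip

(ii) Let $p$ be uniform. For $j\ge1$, let $B_j$ be the open ball with centre $(2^{-j},\frac12,2)$ and radius $\delta_j=2^{-j-3}$. Form $D$ by joining each $B_j$ to the cube $(0,1)^3$ with a thin open vertical tube around the lowest point of $B_j$. Start at the centre of $B_j$ with an upward velocity. The law of the first exit point from $B_j$ does not depend on the tube and has no atom at the lowest point. We can thus make the tube so thin that the walk leaves $B_j$ through it with probability at most $\e^{-1/\delta_j}$. A flight inside $B_j$ lasts at most $2\delta_j/\vmin$. Hence $2^{-n}\Psi_n[\one]\le(4\delta_j/\vmin)^n+\e^{-1/\delta_j}$.
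\end{proof}

\section{The spectral gap for \eqref{keval}}\label{secgap}

We now estimate $\varrho$. In place of lower bounds on the cross sections, we use the following assumption.

\begin{itemize}
\item[\bf(I):] We have $\pif(r,v,\cdot)=m(r,v)\chi$. There are constants $a\ge1$ and $\Sigma>0$, and a rotation invariant set $V_0\subset V$ with $\chi(V_0)=1$, such that for $r\in D$ and $v,\tilde v\in V_0$ with $|v|=|\tilde v|$,
\[
\sigma(r,v)\le\Sigma|v|,\quad(\sgf m)(r,v)\le a\,(\sgf m)(r,\tilde v),\quad(\sgs\pis)(r,v,\cdot)\le a\,(\sgs\pis)(r,\tilde v,\cdot).
\]
\end{itemize}

Isotropic collisions correspond to $a=1$. The three inequalities concern only the speeds at which fission neutrons are emitted, so large cross sections at other speeds do not affect $\Sigma$.

\begin{theorem}\label{gap}
Let $D$ be convex, suppose (H1)$^\circ$ and (I) hold, and assume $\Psi_2\ne0$. Then (P) and (G) hold. Put
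\[
c_*=\frac{\e^{-\Sigma L}}{3a(\bar m\Sigma L)^2},\qquad\theta=c_*k_*^2 .
\]
\begin{enumerate}
\item[(i)] Every eigenvalue $z\ne k_*$ of $\Psi$ satisfies
\begin{equation}\label{sharp}
k_*-|z|\ge2c_*|z|^3 .
\end{equation}
Equivalently, $1-\varrho\ge2\theta\varrho^3$.
\item[(ii)] For every $n\ge1$, $\Delta_n\le\theta^{-1}(1-\theta)^{n-1}$.
\item[(iii)] For each choice of $a\ge1$ and $\bar m,\Sigma,L>0$, the constant $2c_*$ in \eqref{sharp} cannot be increased, even in the classical setting under (H1).
\end{enumerate}
\end{theorem}

For bounded $f$ on $D$, define $Mf=\overline{\Psi[f]}$. This is the mean kernel from one fission site to the next. Under (I) we have $\Psi[g]=\Psi[\overline g]$, so that
\begin{equation}\label{reduce}
\Psi_n[g]=\Psi[M^{n-1}\overline g],\qquad M^nf=\overline{\Psi_n[f]},\qquad n\ge1.
\end{equation}
The maps $g\mapsto\overline g$ and $f\mapsto\Psi[f]$ show that $\Psi$ and $M$ have the same non-zero eigenvalues, with eigenspaces of the same dimension. The theorem rests on a nonlinear Harnack inequality for $M$.

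\begin{lemma}\label{harnack}
Under the assumptions of Theorem \ref{gap}, there are positive linear functionals $\nu_r$, $r\in D$, such that for every bounded $f\ge0$ on $D$ with $f\not\equiv0$,
\begin{equation}\label{nur}
\inf_DMf\ \ge\ \nu_r[f]\ \ge\ c_*\frac{(Mf(r))^3}{\|f\|^2}.
\end{equation}
In particular, $\inf_DMf\ge c_*\|Mf\|^3/\|f\|^2$.
\end{lemma}

\begin{proof}
Put $\mathcal Wf=\cF f+\cS\Psi[f]$, so that $Mf=\overline{\cU\mathcal Wf}$. For $v,\tilde v\in V_0$ of equal speed, (I) and \eqref{mass} give
\[
\mathcal Wf(y,v)\le a\,\mathcal Wf(y,\tilde v),\qquad\mathcal Wf(y,v)\le H|v|,\quad\text{where }H=\bar m\Sigma\|f\|.
\]
Define
\[
h(y)=\int\mathcal Wf(y,u\omega_{r,y})\frac{\chi_0(\dd u)}u\in[0,H],\qquad\nu_r[f]=\frac{\e^{-\Sigma L}}{4\pi aL^2}\int_Dh(y)\,\dd y .
\]
Apply \eqref{polar} at any $r'\in D$. Since $D_{r'}=D$ and $\tau\le\Sigma L$, and since changing the direction $\omega_{r',y}$ to $\omega_{r,y}$ costs at most a factor $a$, we get $Mf(r')\ge\nu_r[f]$.

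Next define $\delta$ by $\frac43\pi\delta^3H=\int_Dh$. Among functions with values in $[0,H]$ and this integral, the integral against $|y-r|^{-2}$ is largest for $H\one_{\{|y-r|<\delta\}}$. So \eqref{polar} gives
\[
Mf(r)\le\int_D\frac{h(y)\,\dd y}{4\pi|y-r|^2}\le H\delta .
\]
Therefore $(Mf(r))^3\le\frac3{4\pi}H^2\int_Dh=\|f\|^2\nu_r[f]/c_*$.
\end{proof}

The proof of (i) is in the spirit of Hopf's inequality for positive kernels \cite{Hopf}. That inequality requires the kernel to have bounded cross ratios, which fails here because of the singularity $|y-r|^{-2}$.

\begin{proof}[Proof of Theorem \ref{gap}(i) and (ii)]
If $g\ge0$ and $\Psi_2[g]\not\equiv0$, then $M\overline g\not\equiv0$. By Lemma \ref{harnack}, $\inf M\overline g>0$, and \eqref{reduce} gives $\Psi_2[g]\ge(\inf M\overline g)\Psi[\one]$. As after \eqref{two}, this yields (G), and (P) with $n_0=2$. So Theorem \ref{main} applies. From $\eta\Psi=k_*\eta$ we obtain $\eta[g]=\eta[\overline g]$ and $\eta[Mf]=k_*\eta[f]$.

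\medskip

(i) For real bounded $f$ on $D$ with $\eta[f]=0$, set
\[
\mathsf e(f)=\eta[f^+]=\eta[f^-],\qquad\mathsf s(f)=\|f^+\|\,\|f^-\|.
\]
Let $g=Mf$, and suppose that $\mathsf e(g)>0$. Since $g^\pm\le Mf^\pm$, we have $\mathsf s(f)>0$. The function $Mf^+-g^+$ equals $Mf^-$ on $\{g>0\}$ and equals $Mf^+$ elsewhere. Let $p=\eta(g>0)$. Integrating this function and using Lemma \ref{harnack},
\[
k_*\mathsf e(f)-\mathsf e(g)\ \ge\ c_*\left(p\,\frac{\|g^-\|^3}{\|f^-\|^2}+(1-p)\frac{\|g^+\|^3}{\|f^+\|^2}\right)\ \ge\ 2c_*\sqrt{p(1-p)}\ \frac{\mathsf s(g)^{3/2}}{\mathsf s(f)} .
\]
Moreover, $\mathsf e(g)^2=\eta[g^+]\eta[g^-]\le p(1-p)\,\mathsf s(g)$. Hence
\begin{equation}\label{step}
k_*\mathsf e(f)\ge\mathsf e(g)\left(1+2c_*\frac{\mathsf s(g)}{\mathsf s(f)}\right).
\end{equation}

Now let $Mf=zf$, with $f\ne0$ complex and $z=|z|\e^{{\rm i}\vartheta}\notin\{0,k_*\}$. Then $\eta[f]=0$. By \eqref{supp} and \eqref{reduce}, $f$ is not $\eta$-almost everywhere zero. The real functions $f_t={\rm Re}(\e^{{\rm i}t}f)$ satisfy $Mf_t=|z|f_{t+\vartheta}$. Put
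\[
C=2c_*|z|^2,\qquad N(t)=\mathsf e(f_t)\,\mathsf s(f_t)^{C/(1+C)} .
\]
The weighted arithmetic--geometric mean inequality gives $1+Cx\ge(1+C)x^{C/(1+C)}$ for $x\ge0$. Thus \eqref{step} implies
\[
k_*N(t)\ge|z|(1+C)N(t+\vartheta),
\]
which is also trivially true when $\mathsf e(f_{t+\vartheta})=0$. Since $0<\sup_tN(t)<\infty$, taking suprema gives $k_*\ge|z|(1+C)$. This is \eqref{sharp}.

\medskip

(ii) The function $\Phi=\overline\varphi$ satisfies $M\Phi=k_*\Phi$ and $\eta[\Phi]=1$. Lemma \ref{harnack} gives $\inf\Phi\ge\theta\|\Phi\|\ge\theta$. Consider the Markov kernel $Pf=M[\Phi f]/(k_*\Phi)$. By \eqref{nur}, for each $r$ it dominates the positive functional $f\mapsto\nu_r[\Phi f]/(k_*\|\Phi\|)$, whose mass is at least $\theta\Phi(r)^3/\|\Phi\|^3$. Optimising over $r$, Doeblin's argument shows that $P$ multiplies oscillations by at most $1-\theta$.

For $0\le g\le1$, the function $f=\overline g/\Phi$ takes values in $[0,1/\theta]$, and $\eta[\Phi P^{n-1}f]=\eta[g]$. Therefore $|P^{n-1}f-\eta[g]|\le\theta^{-1}(1-\theta)^{n-1}$. The claim follows because $k_*^{-n}\Psi_n[g]=k_*^{-1}\Psi[\Phi P^{n-1}f]$ and $k_*^{-1}\Psi[\Phi]=\varphi$.
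\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(iii)]
We place two small cores at opposite ends of an absorber. Let $D$ be the ball of diameter $L$ centred at the origin, and $V=\{1\le|v|\le3\}$. Call $v$ fast if $|v|\ge2$ and slow otherwise. Let $V_0$ be the set of fast velocities and $\chi$ the uniform law on $V_0$. For $0<\delta<\varepsilon\le L/10$, let $B_\pm$ and $K_\pm$ be the open balls of radii $\varepsilon$ and $\delta$ centred at $r_\pm=\pm(L/2-\varepsilon,0,0)$. Put $\xi(v)=1/a$ if $v$ makes an angle of at most $4\varepsilon/L$ with the line through $r_\pm$, and $\xi(v)=1$ otherwise. Collisions are defined as follows.
\begin{itemize}
\item A fast neutron collides at rate $\Sigma|v|$ everywhere. A collision in $B_\pm\setminus K_\pm$ is a scattering with probability $\xi(v)$. All its other collisions are captures.
\item After a scattering in $B_\pm\setminus K_\pm$, the velocity is uniform among those slow velocities whose ray passes within $\delta/2$ of $r_\pm$ and misses $K_\mp$.
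\item A slow neutron collides only in $K_+\cup K_-$, where it undergoes fission at rate $|v|/\delta^2$, with $\pif=\bar m\chi$.
\end{itemize}
The directions in the second item form a cone of half-angle at least $\arcsin(\delta/(2\varepsilon))$, less a cone of half-angle at most $\arcsin(\delta/(7\varepsilon))$. So $\pis$ is bounded for fixed $\delta$. Thus (H1) and (I) hold, with the prescribed $a,\bar m,\Sigma,L$.

By \eqref{polar},
\[
Mf(r)=\sum_\pm\int_{B_\pm\setminus K_\pm}\Gamma(y-r)\,\Theta_y[f]\,\dd y,\qquad\Gamma(y)=\bar m\Sigma\,\xi(y)\frac{\e^{-\Sigma|y|}}{4\pi|y|^2},
\]
where $\Theta_y$ is the distribution of the fission site of a neutron scattered at $y$. It is carried by $K_\pm$, and its mass lies in $[1-\e^{-1/\delta},1]$, since the ray crosses $K_\pm$ along a chord of length at least $\delta$. Set
\[
\alpha=\int_{B_+}\Gamma(y-r_+)\,\dd y,\qquad\beta=\int_{B_-}\Gamma(y-r_+)\,\dd y .
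\]
As $\Gamma$ is integrable, $M\one_{K_+}\to\alpha$ and $M\one_{K_-}\to\beta$ uniformly on $K_+$ when $\delta\to0$. The medium is symmetric under $(r,v)\mapsto(-r,-v)$, and $Mf$ depends only on the values of $f$ on $K_+\cup K_-$. Hence
\[
k_*\le\sup_{K_+}M\one=\alpha+\beta+o(1).
\]

The operator $M$ preserves odd functions. For odd $f$ and $r\in K_+$,
\[
Mf(r)=\int_{B_+\setminus K_+}\big(\Gamma(y-r)-\Gamma(y+r)\big)\Theta_y[f]\,\dd y .
\]
The bracket is non-negative, because $|y-r|<|y+r|$ and $\xi(y+r)=1/a$. Iterating from $f=\one_{K_+}-\one_{K_-}$, we see that the spectral radius of $M$ on odd functions is at least $\inf_{K_+}Mf=\alpha-\beta-o(1)$. By \eqref{reduce} and Lemma \ref{compact} below, $M^4$ is compact. So there is an odd eigenfunction whose eigenvalue satisfies $|z|\ge\alpha-\beta-o(1)$. We have $z\ne k_*$, since $k_*$ is simple and its eigenfunction is positive.

Finally, as $\varepsilon\to0$,
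\[
\alpha\sim\bar m\Sigma\varepsilon,\qquad\beta\sim\frac{\bar m\Sigma\,\varepsilon^3\e^{-\Sigma L}}{3aL^2}.
\]
Therefore
\[
\limsup_{\delta\to0}\frac{k_*-|z|}{|z|^3}\le\frac{2\beta}{(\alpha-\beta)^3},
\]
and the right-hand side tends to $2c_*$ as $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{longproof}

Of the preceding results, this section uses only Lemma \ref{smooth}, \eqref{mass} and the observation \eqref{gsd}. The first step is a standard consequence of uniform integrability; compare \cite{Hennion,Vill}.

\begin{lemma}\label{compact}
Under (H1)$^\circ$, the operator $\Psi_4$ is compact.
\end{lemma}

\begin{proof}
Let $\|g_j\|\le1$. Along a subsequence, $g_j$ converges weak$^*$ in $L_\infty(\lambda)$ to a Borel function $g$ with $\|g\|\le1$. Each $\Psi_2(x,\cdot)$ has a density in $L_1(\lambda)$, so $f_j=\Psi_2[g_j-g]$ tends to zero pointwise. For $\varepsilon>0$, the sets $A_j=\{|f_j|>\varepsilon\}$ thus satisfy $\lambda(A_j)\to0$. Since
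\[
\|\Psi_2[f_j]\|\le\bar m^2\varepsilon+2\bar m^2\|\Psi_2[\one_{A_j}]\|,
\]
Lemma \ref{smooth} shows that $\Psi_4[g_j]\to\Psi_4[g]$ uniformly.
\end{proof}

Under (P), write $E_+=\{\Psi_{n_0}[\one]>0\}$, and call $A$ \emph{accessible} if $\Psi_{n_0}[\one_A]\not\equiv0$. We shall use the bounded kernel $R=\sum_{n\ge1}(2\bar m)^{-n}\Psi_n$. It satisfies $R(x,A)>0$ whenever $x\in E_+$ and $A$ is accessible. The next lemma plays the role of de Pagter's theorem \cite{dP}.

\begin{lemma}\label{radius}
Under (H1)$^\circ$ and (P), the spectral radius $k_*$ of $\Psi$ is positive.
\end{lemma}

\begin{proof}
Fix $x_0\in E_+$. By (P), $\Psi_n[\one](x_0)>0$ for all large $n$, and hence for all $n$. Taking $n=2n_0$ shows that the restriction of $\Psi_{n_0}(x_0,\cdot)$ to $E_+$ is non-zero. Normalise it to a probability $\mu$. Sets of positive $\mu$-measure are accessible, so $\mu\ll R(x,\cdot)$ for $x\in E_+$.

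Let $q(x,\cdot)$ be the density of the part of $R(x,\cdot)$ that is absolutely continuous with respect to $\mu$. It can be chosen jointly measurable, as the Borel $\sigma$-field is countably generated. By the previous paragraph, $q>0$ almost everywhere for $\mu\otimes\mu$. The kernel $\min\{q(x,y),q(y,x),1\}$ therefore defines a self-adjoint operator $Q$ on $L_2(\mu)$ with $\mu[Q\one]>0$. By the spectral theorem and Jensen's inequality,
\[
\mu[Q\one]^{2j}\le\mu[Q^{2j}\one]\le\|R^{2j}\one\|,\qquad j\ge1 .
\]
So $R$ has positive spectral radius. By the spectral mapping theorem, so does $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We first follow the Krein--Rutman argument. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Proposition V.4.1]{Schaefer}. By Lemmas \ref{compact} and \ref{radius} and the Riesz--Schauder theory, $k_*$ is a pole of the resolvent, of order $d$ say. The operator
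\[
\Lambda=\lim_{t\downarrow k_*}(t-k_*)^d(t-\Psi)^{-1}
\]
is positive and non-zero, and $\Psi\Lambda=\Lambda\Psi=k_*\Lambda$. Put $\varphi=\Lambda\one$, choose $x_1$ with $\varphi(x_1)>0$, and put $\eta[g]=\Lambda g(x_1)/\varphi(x_1)$. Then $\Psi[\varphi]=k_*\varphi$ and $\eta\Psi=k_*\eta$. If $A_j\downarrow\emptyset$, Lemma \ref{smooth} gives $\eta[\one_{A_j}]=k_*^{-2}\eta[\Psi_2[\one_{A_j}]]\to0$. Thus $\eta$ is a probability measure.

\medskip

Next we prove \eqref{supp}. The identity $\varphi=k_*^{-n_0}\Psi_{n_0}[\varphi]$ shows that $\varphi$ vanishes off $E_+$ and that $\{\varphi>0\}$ is accessible. For $x\in E_+$, (P) then gives $\varphi(x)=k_*^{-n}\Psi_n[\varphi](x)>0$ on taking $n$ large. Similarly, $\eta=k_*^{-n_0}\eta\Psi_{n_0}$ shows that $\eta(E_+)>0$ and that sets of positive $\eta$-measure are accessible. If $A$ is accessible, then $\eta[R\one_A]>0$. This number is a multiple of $\eta(A)$, so $\eta(A)>0$. This proves \eqref{supp}. In particular $\eta[\varphi]>0$, and we rescale $\varphi$ so that $\eta[\varphi]=1$.

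\medskip

The closed hyperplane $\mathcal H=\{f:\eta[f]=0\}$ is invariant under $\Psi$. We claim that $\Psi$ has no eigenvalue of modulus $k_*$ on $\mathcal H$. Suppose that $\Psi[f]=zf$, with $0\ne f\in\mathcal H$ and $|z|=k_*$. Since $\Psi_{n_0}[f]\not\equiv0$, \eqref{supp} gives $\eta[|f|]>0$. We have $\Psi_n[|f|]\ge|\Psi_n[f]|=k_*^n|f|$, and the two sides have the same $\eta$-integral. So there is $x$ with $f(x)\ne0$ and
\[
\Psi_n[|f|](x)=|\Psi_n[f](x)|\qquad\text{for all }n .
\]
Then $x\in E_+$, and for each $n$ the phase $f/|f|$ is $\Psi_n(x,\cdot)$-almost everywhere constant on $\{f\ne0\}$. On the other hand $\eta[f]=0$, so the phase is not $\eta$-almost everywhere constant on that set. There are therefore two disjoint Borel subsets of the unit circle whose preimages under $f/|f|$ are both accessible. By (P), $\Psi_n(x,\cdot)$ charges both preimages for large $n$. This contradiction proves the claim.

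By Lemma \ref{compact}, the non-zero spectrum of $\Psi$ on $\mathcal H$ consists of eigenvalues. Its spectral radius is thus $\varrho k_*$ for some $\varrho<1$. Since
\[
k_*^{-n}\Psi_n[g]-\eta[g]\varphi=k_*^{-n}\Psi_n\big[g-\eta[g]\varphi\big],
\]
Gelfand's formula gives \eqref{supnorm}. The whole space is $\mathbb C\varphi\oplus\mathcal H$, and eigenfunctions for eigenvalues other than $k_*$ lie in $\mathcal H$. This gives the simplicity of $k_*$ and the description of $\varrho$.

\medskip

Conversely, suppose such a triple exists. Then $\Psi_{n_0}\neq0$. For $x$ and $A$ as in (P), \eqref{supp} and \eqref{supnorm} give $k_*^{-n}\Psi_n[\one_A](x)\to\varphi(x)\eta(A)>0$. So (P) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose (G) holds. Applying $\Psi$ to both sides of the inequality in (G), we may assume $\ell\ge n_0$. Then $h=\Psi_\ell[\one]$ vanishes wherever $\varphi$ does, and $\Psi[h]\ge ch$. With $A_\delta=\{0<\varphi<\delta\}$, we have
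\[
h\le\|h\|\big(\one_{A_\delta}+\delta^{-1}\varphi\big).
\]
Apply $\Psi_{\ell+2}$, and note that $\Psi_{\ell+2}[\one_{A_\delta}]\le\|\Psi_2[\one_{A_\delta}]\|\,h$. This gives
\[
c^{\ell+2}h\ \le\ \Psi_{\ell+2}[h]\ \le\ \|h\|\,\|\Psi_2[\one_{A_\delta}]\|\,h+\|h\|\,\delta^{-1}k_*^{\ell+2}\varphi .
\]
The sets $A_\delta$ decrease to $\emptyset$ as $\delta\downarrow0$. By Lemma \ref{smooth}, the first term on the right is at most $\frac12c^{\ell+2}h$ for small $\delta$. Consequently $\Psi_\ell[\one]\le C\varphi$ for some $C$.

Let $\delta_n=\sup_{0\le g\le1}\|k_*^{-n}\Psi_n[g]-\eta[g]\varphi\|$. For $0\le g\le1$,
\[
\big|k_*^{-n-\ell}\Psi_{n+\ell}[g]-\eta[g]\varphi\big|=k_*^{-\ell}\big|\Psi_\ell\big[k_*^{-n}\Psi_n[g]-\eta[g]\varphi\big]\big|\le Ck_*^{-\ell}\delta_n\varphi .
\]
Hence $\Delta_{n+\ell}\le Ck_*^{-\ell}\delta_n$. Also $\delta_n\le\|\varphi\|\Delta_n$ for $n\ge n_0$. By \eqref{supnorm}, $\Delta_n^{1/n}\to\varrho$.

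\medskip

Finally, suppose $\Delta_n<\infty$ for some $n$. Then $\Psi_n[\one]\le C\varphi$ on $E_+$. The function $\Psi_{n+n_0}[\one]$ is at most $\bar m^{n_0}\Psi_n[\one]$ and vanishes off $E_+$. It is therefore bounded by a multiple of $\varphi$ on all of $E$, and (G) follows from \eqref{gsd}.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{The $c$-eigenvalue problem}
The problem $\mathcal T\varphi+c^{-1}(\cS+\cF)\varphi=0$, discussed in \cite[Section 6.1]{CHKV}, counts every collision as a new generation. In the classical setting it is a special case of \eqref{keval}: regard each scattering as a fission with one offspring. This preserves (H1), and (H2) for the original medium implies (H2) and (H3) for the new one. Theorem \ref{main} and Corollary \ref{cases}(b) therefore apply to it.

\subsection{Monte-Carlo considerations}
Under the assumptions of Theorem \ref{gap}, let $\mu$ be any initial source with $\mu[\varphi]>0$. Once $\Delta_n<1$, the normalised mean source of generation $n$ is within $2\Delta_n/(1-\Delta_n)$ of $\eta$ in total variation. Moreover, $\Delta_n\le\varepsilon$ as soon as $n\ge1+\theta^{-1}\log(1/(\theta\varepsilon))$. For a critical reactor $\theta=c_*$, so this burn-in time does not depend on the layout of the fuel. The additional error caused by a finite population is analysed in \cite{CDHK}.

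\subsection{Scope of the gap estimate}
The bound \eqref{sharp} describes the worst case. It is approached by weakly coupled cores with $k_*/\bar m$ small, and a particular reactor may have a much larger gap. Letting $a\to\infty$ in Theorem \ref{gap}(iii) shows that no inequality of this form holds with a positive constant depending only on $\bar m$, $\Sigma$ and $L$. For media that do not satisfy (I), Theorem \ref{main} identifies the rate of convergence as $\varrho$, but we have not obtained an explicit estimate for it.

\end{document}
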